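\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,geometry}
\allowdisplaybreaks[2]
\numberwithin{equation}{section}
\newtheorem{problem}{Problem}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\EC}{\mathbb{C}}
\newcommand{\MR}{\mathcal{R}}
\newcommand{\MV}{\mathcal{V}}
\newcommand{\MH}{\mathcal{H}}
\newcommand{\MS}{\mathcal{S}}
\newcommand{\MF}{\mathcal{F}}
\newcommand{\MK}{\mathcal{K}}
\newcommand{\MN}{\mathcal{N}}
\newcommand{\ddbar}{\partial\overline\partial}
\newcommand{\ttb}{{\tau\bar\tau}}
\newcommand{\zzb}{{\zeta\bar\zeta}}
\newcommand{\avg}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
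\DeclareMathOperator{\osc}{osc}

\title{Metric Lower Bounds and Sharp Regularity for Geodesics in the Space of K\"ahler Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that on every compact K\"ahler manifold, geodesics in the space of K\"ahler potentials preserve a convexity condition, provided the oscillation of the end points is small relative to the curvature. This bounds the metrics along the geodesic from below, with no smallness assumption on second derivatives. If the $(2,0)$-Hessians of the end points are less than $k\le 1$ times their K\"ahler metrics, the geodesic is moreover of class $C^{\pi/\arcsin k}$. Examples on a flat torus show that the restriction $k\le1$ and the exponent are both optimal.
\end{abstract}

\section{Introduction}
\subsection{Background and Subject}
Let $(\MV,\omega_0)$ be a compact connected K\"ahler manifold of dimension $n$, and let
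\[
\MH=\{\varphi\in C^\infty(\MV):\omega_0+i\ddbar\varphi>0\}
\]
carry the Riemannian metric of Mabuchi \cite{Mabuchi}. Write $\MS=\{\tau=t+is:0<t<1\}$, and let $\Omega_0$ be the pull-back of $\omega_0$ to the product of a Riemann surface with $\MV$. Semmes \cite{Semmes} and Donaldson \cite{Do99} recast the geodesic equation of $\MH$ as follows.

\begin{problem}[Geodesics]\label{ProbGeo}
For $\varphi_0,\varphi_1\in\MH$, find a continuous function $\Phi$ on $\overline\MS\times\MV$, independent of $s$ and equal to $\varphi_j$ on $\{t=j\}$, such that in the interior
\begin{equation}\label{HCMA}
\Omega_0+i\ddbar\Phi\ge0,\qquad(\Omega_0+i\ddbar\Phi)^{n+1}=0 .
\end{equation}
\end{problem}

Since the strip covers an annulus, this is a special case of the next problem.

\begin{problem}[Dirichlet Problem over a Riemann Surface]\label{ProbSurf}
Let $\MR$ be a compact connected Riemann surface with nonempty smooth boundary, and let $F\in C^\infty(\partial\MR\times\MV)$ have all its slices $F(\tau,\ast)$ in $\MH$. Find a continuous solution $\Phi$ of \eqref{HCMA} on $\MR\times\MV$ with boundary value $F$.
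\end{problem}

Each problem has exactly one solution in the sense of Bedford and Taylor \cite{Chen,Blocki12}, and geodesics are $C^{1,1}$ \cite{CTW}. For arbitrary end points little more can be expected. Geodesics need not be $C^2$ \cite{LV,DL}. The forms $\omega_0+i\ddbar\Phi(\tau,\ast)$ can also degenerate. This was shown over the disc by Ross and Witt Nystr\"om \cite{RW}, and recently along geodesics by Xiao and Yao \cite{XY} and by Guo and Sheng \cite{GS}.

The positive results on a general manifold are perturbative. Hu \cite{Hu22} proved that $\omega_0+i\ddbar\Phi(\tau,\ast)\ge\frac12\omega_0$ if the boundary values are small in $C^2$. That theorem gives no regularity beyond $C^{1,1}$. Chen, Feldman and Hu \cite{CFH} obtained $C^4$ geodesics between end points that are close in $C^{4,\alpha}$, and more derivatives under closeness in higher norms. Yao \cite{Yao} has a local result over the disc, again for data that are small in a high norm. Smallness in no $C^m$ norm forces a geodesic to be $C^\infty$ \cite{Hu18}.

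Large data have been treated on special manifolds. Invariant potentials on toric manifolds are joined by smooth geodesics \cite{Guan}. On complex affine manifolds with a constant coefficient metric, Hu \cite{HuAffine} showed that a convexity condition is preserved and gives a metric lower bound; the one-dimensional case is in \cite[Appendix A]{Hu22}.

In this paper we carry the preservation of convexity over to all compact K\"ahler manifolds, and we determine how smooth the resulting geodesics are.

\subsection{Main Results of the Paper}
Lengths and covariant derivatives are those of $\omega_0$. For a function $\varphi$ and a $(1,0)$-vector $\xi$, put
\[
g_\varphi(\xi)=|\xi|^2+\varphi_{\alpha\bar\beta}\xi^\alpha\overline{\xi^\beta},\qquad
B_\varphi(\xi)=\varphi_{,\alpha\beta}\xi^\alpha\xi^\beta .
\]

\begin{definition}\label{DefConvex}
Let $k>0$ and $0<\mu\le1$. A function $\varphi\in C^{1,1}(\MV)$ is \emph{$(k,\mu)$-convex} if, almost everywhere and for all $\xi$,
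\[
|B_\varphi(\xi)|\le k\left(g_\varphi(\xi)-\mu|\xi|^2\right).
\]
\end{definition}

Such a function satisfies $\omega_0+i\ddbar\varphi\ge\mu\omega_0$. On $\EC^n$, $(1,\mu)$-convexity means that $(1-\mu)|z|^2+\varphi$ is convex, so it places no upper bound on the Hessian. This is the type of condition used in \cite{HuAffine}. In dimension one, $k^2$ bounds the quantity $Q$ of \cite[Appendix A]{Hu22}.

Let $\kappa$ and $\kappa_1$ be the maxima of the curvature tensor $R$ and of $\nabla R$, as multilinear forms on unit vectors of type $(1,0)$ or $(0,1)$. For $0<k\le1$, $0<\mu\le 1$ and $\delta>0$, our only smallness assumption is
\begin{equation}\label{small}
\mu':=\mu-\frac{30\,\Theta}{k}>0,\qquad\text{where }\ \Theta=\kappa\delta+\kappa_1\delta^{3/2}.
\end{equation}
It holds automatically when $\omega_0$ is flat.

\begin{theorem}[Metric Lower Bound]\label{ThmSurf}
Let $0<k\le1$ and assume \eqref{small}. Suppose that for every $\tau\in\partial\MR$ the function $F(\tau,\ast)$ is $(k,\mu)$-convex and has oscillation at most $\delta$. Then every slice $\Phi(\tau,\ast)$ of the solution to Problem \ref{ProbSurf} is $(k,\mu')$-convex. In particular,
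\[
\omega_0+i\ddbar\Phi(\tau,\ast)\ge\mu'\omega_0\qquad\text{for all }\tau\in\MR .
\]
If $\MR$ is a disc, then $\Phi\in C^\infty(\MR\times\MV)$.
\end{theorem}

\begin{theorem}[Lower Bound and Regularity for Geodesics]\label{ThmGeo}
Let $0<k\le1$ and assume \eqref{small}. Suppose that $\varphi_0,\varphi_1\in\MH$ are $(k,\mu)$-convex and have oscillation at most $\delta$. Then their geodesic satisfies $\omega_0+i\ddbar\Phi(t,\ast)\ge\mu'\omega_0$ for all $t$, and
\[
\Phi\in C^r([0,1]\times\MV)\qquad\text{for some }\ r>\frac{\pi}{\arcsin k}.
\]
In particular, $\Phi\in C^{2,\alpha}$ for some $\alpha>0$.
\end{theorem}

Here $C^r$ is the H\"older class when $r$ is not an integer. These theorems allow large second derivatives on every $\MV$. Indeed, take any $\psi\in C_c^\infty(\EC^n)$ such that $|z|^2+\psi$ has positive definite real Hessian. In holomorphic normal coordinates, $\rho^2\psi(z/\rho)$ satisfies the hypotheses with $k=1$ for all small $\rho$. The conclusion is also new under the hypothesis of \cite{Hu22}.

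\begin{corollary}[End Points Small in $C^2$]\label{CorSmall}
There is $A=A(\kappa,\kappa_1)$ with the following property. If $\varphi_0,\varphi_1\in\MH$ have $C^2$ norms at most $\epsilon$, where $0<\epsilon\le1/A$, then
\[
\omega_0+i\ddbar\Phi(t,\ast)\ge(1-A\epsilon)\,\omega_0\qquad\text{and}\qquad\Phi\in C^{2/(A\epsilon)}([0,1]\times\MV).
\]
\end{corollary}

Thus any prescribed finite regularity holds for all smooth end points in a $C^2$-neighborhood of $0$. Finally, Theorem \ref{ThmGeo} is optimal in two respects.

\begin{theorem}[Sharpness]\label{ThmSharp}
Let $\MV=\EC/(\mathbb Z+i\mathbb Z)$ and $\omega_0=i\,dz\wedge d\bar z$. In each of the cases below there is $\mu>0$ for which one can find $(k,\mu)$-convex $\varphi_0,\varphi_1\in\MH$ with the stated property and with $\max(|\varphi_j|+|\partial_z\varphi_j|+|\partial_z\partial_{\bar z}\varphi_j|)$ arbitrarily small.
\begin{enumerate}
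\item[(a)] If $k>1$: for some $t_0\in(0,1)$, the form $\omega_0+i\ddbar\Phi(t_0,\ast)$ has mass $O(\rho^4)$ on $\{|z|<\rho\}$. Hence it has no positive lower bound.
\item[(b)] If $0<k\le1$ and $r>\pi/\arcsin k$ is given: $\Phi\notin C^r$.
\end{enumerate}
\end{theorem}

Products give such examples in every dimension. By (a), the $C^2$ norm in the theorem of \cite{Hu22} cannot be replaced by the norm of $\varphi$, $\partial\varphi$ and $\ddbar\varphi$. By (b), the order $1/\epsilon$ of the exponent in Corollary \ref{CorSmall} is the best possible.

\begin{remark}
We treat only the homogeneous equation. The estimate of \cite{Hu22} also holds for a non-degenerate approximation of \eqref{HCMA}, about which we claim nothing. We do not know whether the bound on the oscillation is needed on curved manifolds.
\end{remark}

\subsection{Notation}
Locally $\omega_0=i\,b_{\alpha\bar\beta}dz^\alpha\wedge d\bar z^\beta$, with Christoffel symbols $\Gamma_{\alpha\beta}^\lambda$, and $g_{\alpha\bar\beta}=b_{\alpha\bar\beta}+\Phi_{\alpha\bar\beta}$. We set
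\[
\theta=\arcsin k,\qquad\gamma=\frac\pi2-\theta=\arccos k .
\]
The closed unit disc is $D$. For a function $v$ on $\partial D$, $\avg v_\tau$ is its integral against harmonic measure at $\tau$.

A \emph{regular solution} is a solution $\Phi\in C^\infty(D\times\MV)$ of \eqref{HCMA} with $(g_{\alpha\bar\beta})>0$ everywhere. We will use the following result.

\begin{theorem}[Donaldson {\cite[Theorem 1]{Do02}}]\label{ThmDon}
The boundary values of regular solutions form an open subset of $C^\infty(\partial D\times\MV)$.
\end{theorem}

In Sections \ref{sec:second} and \ref{sec:higher}, the numbers $k\le1$, $\mu$, $\delta$ satisfy \eqref{small}. Hence $\kappa\delta<1/30$ and $15\Theta<k\mu/2$. We call a smooth boundary value $F$ \emph{admissible} if $|F|\le\delta$ and its slices are $(k,\mu)$-convex with oscillation at most $\delta$. The $(k,\mu)$-convex functions form a convex set containing $0$. So if $F$ is admissible and $\chi$ is smooth with $0\le\chi\le1$, then $\chi(\tau)F$ is admissible.

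\subsection{Structure of the Paper}
All estimates are made for regular solutions, one leaf of the Monge-Amp\`ere foliation at a time. Section \ref{sec:leaf} combines $g_\Phi$ and $B_\Phi$ into one complex function $h$, which is holomorphic along a leaf up to a curvature term. Convexity means that $h$ takes values in a sector. In flat space, holomorphic discs have long been used in this way for convex data; see \cite{Lempert,CS}.

Section \ref{sec:second} controls the curvature term and proves the metric lower bound. The Green's formula argument there is borrowed from Wolff's proof of the corona theorem and from Uchiyama's lemma; see \cite[Chapter VIII]{Garnett} for the former.

Section \ref{sec:higher} estimates higher derivatives and proves Theorems \ref{ThmSurf} and \ref{ThmGeo}. Like \cite{CFH}, we approach the problem on the strip through problems on the disc, but we use a priori estimates in place of an iteration. Cutting off the data at $|s|=L$ changes the solution near $s=0$ by $O(e^{-\pi L})$. The sector condition shows that each derivative of the truncated solution costs at most a factor $e^{\theta L}$. The exponent $\pi/\theta$ is the ratio of these two rates.

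Appendix \ref{sec:app} proves Theorem \ref{ThmSharp}.

\section{Equations Along a Leaf}\label{sec:leaf}
Let $\Phi$ be a regular solution with boundary value $F$. The foliation and the manifold $W$ recalled below come from \cite{BK,Semmes,Do02}.

\subsection{Equations for $\Phi$}
The closed form $\Omega=\Omega_0+i\ddbar\Phi$ has a kernel of complex dimension one, transverse to the slices. Fix an interior point $\tau_*$ of $D$. Since $D$ is simply connected and $\MV$ is compact, the integral curves of the kernel, or \emph{leaves}, are the graphs of maps
\[
f(\ast,x):D\to\MV,\qquad f(\tau_*,x)=x .
\]
The map $f$ is smooth on $D\times\MV$ and holomorphic in $\tau$. Each $f(\tau,\ast)$ is a diffeomorphism, and
\begin{equation}\label{sympl}
f(\tau,\ast)^*\big(\omega_0+i\ddbar\Phi(\tau,\ast)\big)=\omega_0+i\ddbar\Phi(\tau_*,\ast).
\end{equation}
We write $f'=\partial_\tau f$, and $\Phi\circ f$ for $\Phi(\tau,f(\tau,x))$. Because the leaf is tangent to the kernel of $\Omega$,
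\begin{equation}\label{eqPhi}
\Phi_{\alpha\bar\tau}+g_{\alpha\bar\beta}\overline{f'^\beta}=0,\qquad(\Phi\circ f)_\ttb=-|f'|^2 .
\end{equation}
Any other regular solution $\tilde\Phi$, with boundary value $\tilde F$, satisfies $(\tilde\Phi\circ f)_\ttb\ge-|f'|^2$. Therefore
\begin{equation}\label{compare}
(\Phi-\tilde\Phi)(\tau,f(\tau,x))\ge\big\langle(F-\tilde F)\circ f\big\rangle_\tau .
\end{equation}
Exchanging the two solutions, we obtain
\begin{equation}\label{compare2}
|\Phi-\tilde\Phi|(\tau,z)\le\big\langle\max_\MV|F-\tilde F|\big\rangle_\tau .
\end{equation}

\subsection{Equations for $\Phi_\alpha$}
Let $W$ be the bundle of $(1,0)$-covectors $(z,p)$, with projection $\pi_\MV:W\to\MV$. Give it the complex structure whose holomorphic coordinates are $z^\alpha$ and $P_\alpha=p_\alpha+\phi_\alpha$, where $\phi$ is a local potential of $\omega_0$. A curve $(f,p)$ in $W$ is holomorphic exactly when $f$ is holomorphic and
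\begin{equation}\label{eqp}
\partial_{\bar\tau}p_\alpha=-b_{\alpha\bar\beta}\overline{f'^\beta}.
\end{equation}
By \eqref{eqPhi}, this holds for $p_\alpha=\Phi_\alpha\circ f$. So the leaves lift to holomorphic discs
\[
\MF(\ast,x)=(f,p):D\to W .
\]
The map $\MF(\tau,\ast)$ is a diffeomorphism onto the graph $\Lambda_\tau$ of $\partial\Phi(\tau,\ast)$.

Let $u=|p|^2$, and let $\nabla$ denote the covariant derivative in the direction $\partial_\tau$. Take any holomorphic curve in $W$. At the center of normal coordinates, \eqref{eqp} gives $\partial_\tau\partial_{\bar\tau}p_\alpha=0$, and the second derivatives of $b^{\alpha\bar\beta}$ contribute one curvature term to $u_\ttb$. Hence
\begin{equation}\label{equ}
u_\ttb\ge|\nabla p|^2+(1-\kappa u)|f'|^2,\qquad|u_\tau|\le\sqrt u\,\big(|\nabla p|+|f'|\big).
\end{equation}
We also recall that a holomorphic section $\xi$ of $f^*T\MV$ satisfies
\begin{equation}\label{eqxi}
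(|\xi|^2)_\ttb\ge|\nabla\xi|^2-\kappa|f'|^2|\xi|^2,\qquad(\log|\xi|^2)_\ttb\ge-\kappa|f'|^2\quad\text{where }\xi\ne0 .
\end{equation}

\subsection{Equations for $\Phi_{\alpha\bar\beta}$ and $\Phi_{,\alpha\beta}$}
We describe a tangent vector $\MK=(\dot z,\dot P)$ of $W$ by $\xi=\dot z$ and
\[
\eta_\alpha=\dot P_\alpha-(\phi_{\alpha\beta}+\Gamma^\lambda_{\alpha\beta}p_\lambda)\xi^\beta
=(\dot p_\alpha-\Gamma^\lambda_{\alpha\beta}p_\lambda\xi^\beta)+b_{\alpha\bar\beta}\overline{\xi^\beta}.
\]
The first expression shows that $\eta$ is complex linear in $\MK$, and the second that it is independent of coordinates. The velocity of a holomorphic curve has $(\xi,\eta)=(f',\nabla p)$. So by \eqref{equ}, $u$ is strictly plurisubharmonic on $\{\kappa u<1\}$.

Define a complex quadratic form on $TW$ by
\[
h(\MK)=\eta_\alpha\xi^\alpha .
\]
A vector is tangent to the graph of $\partial\varphi$ exactly when
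\begin{equation}\label{tangent}
\eta_\alpha=\varphi_{,\alpha\beta}\xi^\beta+(b_{\alpha\bar\beta}+\varphi_{\alpha\bar\beta})\overline{\xi^\beta},
\qquad\text{and then}\qquad h=B_\varphi(\xi)+g_\varphi(\xi).
\end{equation}
In particular, the graph is totally real when $\varphi\in\MH$. Multiplying $\xi$ by a unit complex number rotates $B_\varphi(\xi)$ and leaves $g_\varphi(\xi)$ fixed. Thus, for $k\le1$, the function $\varphi$ is $(k,\mu)$-convex if and only if
\begin{equation}\label{sector}
\re(e^{ia}h)\ge k\mu|\xi|^2\quad\text{for all }|a|\le\gamma\text{ and all vectors tangent to the graph of }\partial\varphi .
\end{equation}

Now let $\MK$ be a holomorphic section of $\MF^*TW$ along one leaf, and write $h=h(\MK)$. Both $\xi$ and $\dot P$ are holomorphic in $\tau$. We differentiate the first expression for $\eta$ and use \eqref{eqp}. Since $\phi_{\alpha\beta\bar\nu}=\Gamma^\lambda_{\alpha\beta}b_{\lambda\bar\nu}$, two of the three terms cancel, and we are left with
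\begin{equation}\label{eqh}
h_{\bar\tau}=-\big(\partial_{\bar\nu}\Gamma^\lambda_{\alpha\beta}\big)\,p_\lambda\,\xi^\alpha\xi^\beta\,\overline{f'^\nu}.
\end{equation}
The coefficient is the curvature tensor, up to sign. Apply $\nabla$ and note that $\nabla\overline{f'}=0$. This gives
\begin{equation}\label{eqhh}
|h_\ttb|\le\kappa_1|p||f'|^2|\xi|^2+2\kappa|p||f'||\xi||\nabla\xi|+\kappa|\nabla p||f'||\xi|^2 .
\end{equation}

For a real vector $e\in T_x\MV$, the derivative $\partial_e\MF$ is a holomorphic section of $\MF^*TW$ that is tangent to $\Lambda_\tau$ for every $\tau$. We call it a \emph{Jacobi field}. Every tangent vector of $\Lambda_\tau$ is the value of a Jacobi field.

\section{Estimates of First and Second Order Derivatives of $\Phi$}\label{sec:second}
In this section $\Phi$ is a regular solution with admissible boundary value $F$. By \eqref{compare2}, $|\Phi|\le\delta$.

\subsection{Estimating the Gradient}
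The test function in the next proof is in the spirit of \cite{Blocki09}.

\begin{lemma}\label{LemGrad}
Along every leaf, $u\le\delta$.
\end{lemma}
\begin{proof}
Let $\varphi$ be a slice of $F$. Along a geodesic of $\MV$ with velocity $\xi+\bar\xi$ and $|\xi|=1$,
\[
\varphi''=2\big(g_\varphi(\xi)-1+\re B_\varphi(\xi)\big)\ge-2 .
\]
Start at a point $z$, in the direction for which $\varphi'=2|\partial\varphi(z)|$, and follow the geodesic for time $|\partial\varphi(z)|$. Then $\varphi$ increases by at least $|\partial\varphi(z)|^2$. Hence $u\le\delta$ on $\partial D$.

By the Cauchy-Schwarz inequality,
\[
(|\nabla p|+|f'|)^2\,\frac{u}{u+\delta}\le|\nabla p|^2+\frac u\delta|f'|^2 .
\]
So \eqref{equ} gives $(\log(u+\delta))_\ttb\ge-(\kappa+\delta^{-1})|f'|^2$. By \eqref{eqPhi}, the function
\[
\log(u+\delta)-(\kappa+\delta^{-1})\,\Phi\circ f
\]
is subharmonic. Therefore $u+\delta\le2\delta e^{2+2\kappa\delta}<16\delta$, and $\kappa u\le\frac12$. Now \eqref{equ} shows that $u$ itself is subharmonic, so $u\le\delta$.
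\end{proof}

Put $E=|f'|^2+|\nabla p|^2$, so that $u_\ttb\ge E/2$. If $\xi$ is a holomorphic section of $f^*T\MV$ and $U=|\xi|^2e^{u/\delta}$, then \eqref{eqxi} gives $(\log U)_\ttb\ge(\frac1{2\delta}-\kappa)E$ where $\xi\ne0$. Hence, everywhere,
\begin{equation}\label{eqU}
U_\ttb\ge\frac{E\,U}{4\delta}.
\end{equation}

\subsection{The Metric Lower Bound}
\begin{lemma}\label{LemMean}
Let $\MK=(\xi,\eta)$ be a section of $\MF^*TW$ along a leaf, continuous on $D$ and holomorphic inside. At every interior point $\tau$,
\[
|\xi(\tau)|^2\le(1+11\kappa\delta)\avg{|\xi|^2}_\tau,\qquad
\big|h(\tau)-\avg h_\tau\big|\le15\,\Theta\avg{|\xi|^2}_\tau .
\]
\end{lemma}
\begin{proof}
After an automorphism of $D$ we may take $\tau=0$. By working on smaller concentric discs, we may also take $\MK$ smooth on $D$. Green's formula reads
\[
\avg v_0-v(0)=\int v_\ttb\,dG,\qquad dG=\frac2\pi\log\frac1{|\tau|}\,dA .
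\]
Let $I=\avg{|\xi|^2}_0$. From \eqref{eqU} and Lemma \ref{LemGrad},
\[
\int E|\xi|^2\,dG\le4\delta\avg U_0\le11\delta I .
\]
Then \eqref{eqxi} gives
\[
|\xi(0)|^2+\int|\nabla\xi|^2\,dG\le(1+11\kappa\delta)I\le2I,
\]
which contains the first assertion. Finally, by \eqref{eqhh} and the Cauchy-Schwarz inequality,
\[
\int|h_\ttb|\,dG\le11\kappa_1\delta^{3/2}I+2\kappa\sqrt\delta\,\sqrt{11\delta I}\,\sqrt{2I}+\frac{11}2\kappa\delta I\le15\,\Theta I .\qedhere
\]
\end{proof}

\begin{proposition}\label{PropLower}
Every slice $\Phi(\tau,\ast)$ is $(k,\mu')$-convex.
\end{proposition}
\begin{proof}
Let $\MK$ be a Jacobi field and $|a|\le\gamma$. On $\partial D$ we have \eqref{sector}. So by Lemma \ref{LemMean},
\[
\re\big(e^{ia}h(\tau)\big)\ge(k\mu-15\Theta)\avg{|\xi|^2}_\tau\ge\frac{k\mu-15\Theta}{1+11\kappa\delta}\,|\xi(\tau)|^2\ge k\mu'|\xi(\tau)|^2 .
\]
Since $\MK(\tau)$ is an arbitrary tangent vector of $\Lambda_\tau$, this is \eqref{sector} for $\Phi(\tau,\ast)$, with $\mu'$ in place of $\mu$.
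\end{proof}

\subsection{A Weighted Estimate and the Upper Bound}
The function $-\log(2\delta-u)$ is a strictly plurisubharmonic exhaustion of $W_0=\{u<2\delta\}$. So $W_0$ is Stein, and we fix a holomorphic embedding $W_0\subset\EC^N$ \cite[Chapter V]{Hormander}. All the discs $\MF(\ast,x)$ lie in the compact set $\{u\le\delta\}$. On this set the Euclidean length $|\MK|$ is comparable with $|\xi|+|\eta|$.

For $\tau\in\partial D$, let $\MN$ be the real orthogonal projection of $\EC^N$ onto the normal space of $\Lambda_\tau$. It is a smooth function of $(\tau,z)\in\partial D\times\MV$, determined by $F$.

\begin{proposition}\label{PropWeight}
Let $\MK$ be as in Lemma \ref{LemMean}. Let $m$ be continuous and nowhere zero on $D$, holomorphic inside, with $|\arg m|\le\gamma$. Then
\[
\avg{|m||\MK|^2}_\tau\le C\left(|m(\tau)||\xi(\tau)|^2+\avg{|m||\MN\MK|^2}_\tau\right).
\]
The constant $C$ depends only on $(\MV,\omega_0)$, $k$, $\mu$, $\delta$ and the $C^2$ norms of the slices of $F$.
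\end{proposition}
\begin{proof}
On $\partial D$ the vector $\MK-\MN\MK$ is tangent to the graph of $\partial F$. Applying \eqref{tangent} and \eqref{sector} to it, we find
\[
|\MK|\le C(|\xi|+|\MN\MK|),\qquad\re(mh)\ge|m|\big(k\mu|\xi|^2-C|\MK||\MN\MK|\big).
\]
We have $mh=h(\sqrt m\,\MK)$ and $15\Theta<k\mu/2$. So Lemma \ref{LemMean}, applied to $\sqrt m\,\MK$, gives
\[
\frac{k\mu}2\avg{|m||\xi|^2}_\tau\le|mh|(\tau)+C\avg{|m||\MK||\MN\MK|}_\tau .
\]
As $\sqrt m\,\MK$ is a holomorphic map into $\EC^N$,
\[
|mh|(\tau)\le C\big(|m||\xi||\MK|\big)(\tau)\le C|m(\tau)|^{1/2}|\xi(\tau)|\avg{|m||\MK|^2}_\tau^{1/2}.
\]
Combine these inequalities and absorb the factors $\avg{|m||\MK|^2}_\tau^{1/2}$.
\end{proof}

For $m=1$ and a Jacobi field, the proposition gives $|\MK(\tau)|^2\le\avg{|\MK|^2}_\tau\le C|\xi(\tau)|^2$. By \eqref{tangent}, this means
\begin{equation}\label{upper}
|\Phi(\tau,\ast)|_{C^2}\le C\qquad\text{for all }\tau\in D,
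\end{equation}
with $C$ depending on the same quantities.

\section{Estimates of Higher Order Derivatives of $\Phi$}\label{sec:higher}
We now identify $D$ conformally with $\overline\MS\cup\{\pm i\infty\}$ and take $\tau_*=\frac12$. Harmonic measure at $\frac12$ is $ds/(2\cosh\pi s)$ on each side of the strip.

Given an integer $L\ge1$, we cover $D$ by charts $U_l\subset U_l^*$, $|l|\le L+3$, as follows.
\begin{itemize}
\item For $|l|\le L+2$, let $U_l=\{|s-l|<1\}$ and $U_l^*=\{|s-l|<2\}$, with coordinate $\zeta=\tau-il$.
\item For $l=\pm(L+3)$, let $U_l=\{\pm s>L+2\}$ and $U_l^*=\{\pm s>L+1\}$, including the point $\pm i\infty$, with coordinate $\zeta=e^{\pi(L+1)\pm i\pi\tau}$. These are half discs.
\end{itemize}
Each $U_l^*$ is covered by a bounded number of neighboring $U_{l'}$, and the coordinate changes are bounded in every $C^q$, uniformly in $L$. Norms on a chart are computed in its coordinate.

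\begin{proposition}\label{PropHigh}
Let $\Phi$ be a regular solution with admissible boundary value $F$. Suppose that for all $q$ and $l$, the $C^q$ norm of $F$ on $(U_l^*\cap\partial D)\times\MV$ is at most $M_q$. Then for all $j\ge1$,
\begin{gather}
|\partial_xf(\tau,x)|\le Ce^{\theta|s|},\label{Lip}\\
\|\Phi\|_{C^j(U_0\times\MV)}\le C_je^{(j-1)\theta L},\qquad\|\Phi\|_{C^j(D\times\MV)}\le C_j(L).\label{High}
\end{gather}
The constants depend on $(\MV,\omega_0)$, $k$, $\mu$, $\delta$ and the numbers $M_q$. Only $C_j(L)$ depends on $L$.
\end{proposition}

The proof occupies Sections \ref{sec:along} and \ref{sec:across}, where constants are independent of $L$, $l$ and $x$ unless we say otherwise.

We will use the Schauder estimate for linear Riemann-Hilbert problems. Let $Z$ be a holomorphic map from a half disc $H$ to $\EC^N$, smooth up to the diameter $J$. Let $\MN(\zeta)$, $\zeta\in J$, be real orthogonal projections, bounded in $C^{q,1/2}$, whose kernels lie in a compact set of totally real subspaces. Then on a smaller concentric half disc $H'$,
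\begin{equation}\label{Schauder}
\|Z\|_{C^{q,1/2}(H')}\le C_q\left(\|\MN Z\|_{C^{q,1/2}(J)}+\|Z\|_{L^1(H)}\right),\qquad q\ge0 .
\end{equation}
For constant $\MN$, a complex linear change of coordinates moves the kernel into $\mathbb R^N$. Then $\MN Z$ determines $\im Z$, and \eqref{Schauder} is Privalov's theorem on conjugate functions. The general case follows by the usual freezing of coefficients; compare \cite{ADN}. Our projections satisfy the condition on the kernels by \eqref{tangent}, because the slices of $F$ are bounded in $C^2$ and $g_F(\xi)\ge\mu|\xi|^2$.

\subsection{Derivatives Along a Leaf}\label{sec:along}
\begin{lemma}\label{LemLeaf}
For every $q$, $\|\MF(\ast,x)\|_{C^q(U_l)}\le C_q$.
\end{lemma}
\begin{proof}
The map $\MF(\ast,x)$ is bounded and holomorphic, so only the boundary needs attention. We work on a half disc of fixed size in $U_l^*$, centered on $\partial D$, and shrink it finitely many times. After a Euclidean motion of $\zeta$, the boundary is $\{d=0\}$, where $d=\im\zeta\ge0$. Primes now denote $\zeta$-derivatives.

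Extend $F$ so that it does not depend on $d$. Then $v=\Phi-F$ is bounded and vanishes on $\{d=0\}$. For fixed $z$ we have $v_\zzb\ge-C$, so $v\le Cd$. Along the leaf, \eqref{eqPhi} gives
\[
(v\circ f)_\zzb=-g_F(f')-2\re\big(F_{\alpha\bar\zeta}f'^\alpha\big)-F_\zzb\le C-\frac\mu2|f'|^2 ,
\]
so $v\circ f\ge-Cd$.

Apply Green's formula to $v\circ f$ on the disc of radius $d$ about a point at height $d$. It shows that the integral of $|f'|^2$ over the concentric disc of radius $d/2$ is at most $Cd$. By \eqref{eqU}, $|f'|^2e^{u/\delta}$ is subharmonic. Hence $|f'|^2\le C/d$, and $f$ is bounded in $C^{1/2}$.

The boundary values $(f,\partial F\circ f)$ of $\MF$ are therefore bounded in $C^{1/2}$. It follows that $|\MF'|\le Cd^{-1/2}$, so $\MF'$ is bounded in $L^1$. On the boundary, $\MN\MF'$ is the normal velocity of the family $\Lambda_\zeta$. Like $\MN$ itself, it is a smooth function of $(\zeta,f)$, with bounds depending on the $M_q$. So a $C^{q,1/2}$ bound for $\MF$ gives one for $\MF'$, by \eqref{Schauder}. Induction on $q$ finishes the proof.
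\end{proof}

\subsection{Derivatives Across the Leaves}\label{sec:across}
For a smooth function $Z$ on $D$, set
\[
\|Z\|_q^2=\sum_{|l|\le L+3}e^{-2\theta|l|}\,\|Z\|^2_{C^{q,1/2}(U_l)} .
\]
Define $\|Z\|_{q,\partial}$ in the same way for functions on $\partial D$. Both norms satisfy
\begin{equation}\label{product}
\|Z_1Z_2\|\le C_qe^{\theta L}\|Z_1\|\|Z_2\| .
\end{equation}
By Lemma \ref{LemLeaf}, multiplication by $\MN$, or by a fixed smooth function of $\MF$, is bounded in these norms.

\begin{lemma}\label{LemLinear}
A holomorphic section $\MK=(\xi,\eta)$ of $\MF^*TW$ that is smooth on $D$ satisfies
\[
\|\MK\|_q\le C_q\left(|\xi(\tfrac12)|+\|\MN\MK\|_{q,\partial}\right).
\]
\end{lemma}
\begin{proof}
On $\overline\MS$, the function $m_0=\cos(2\gamma(\tau-\frac12))$ has $|\arg m_0|\le\gamma<\frac\pi2$, and $|m_0|$ is comparable with $e^{2\gamma|s|}$. Put
\[
m=\big(m_0^{-1}+e^{-2\gamma L}\big)^{-1}.
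\]
Then $m$ is continuous on $D$, $|\arg m|\le\gamma$, and $|m|$ is comparable with $e^{2\gamma\min(|s|,L)}$.

Recall that $\pi-2\gamma=2\theta$. On every $U_l^*$, including the two half discs, $|m|e^{-\pi|s|}ds$ is therefore comparable with $e^{-2\theta|l|}|d\zeta|$ along the boundary. Likewise $|m|e^{-\pi|s|}dt\,ds$ is at least a constant times $e^{-2\theta|l|}dA_\zeta$. Proposition \ref{PropWeight} now gives
\[
\avg{|m||\MK|^2}_{1/2}\le C\left(|\xi(\tfrac12)|^2+\|\MN\MK\|_{q,\partial}^2\right).
\]

The function $|m||\MK|^2\,|\cos(\frac\pi2(\tau-\frac12))|^{-2}$ is subharmonic and comparable with $|m||\MK|^2e^{-\pi|s|}$. Its integral in $s$ is a convex function of $t$, and so is bounded by its values at $t=0$ and $t=1$. Integrating in $t$, we get
\[
\sum_le^{-2\theta|l|}\|\MK\|^2_{L^2(U_l^*)}\le C\avg{|m||\MK|^2}_{1/2}.
\]
To conclude, apply \eqref{Schauder} and the Cauchy estimates in each chart, and sum over $l$.
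\end{proof}

\begin{lemma}\label{LemInduct}
Let $\partial^j$ be any derivative of order $j\ge1$ in real local coordinates $x$, taken from a fixed finite atlas of $\MV$. Then $\|\partial^j\MF\|_q\le C_{j,q}e^{(j-1)\theta L}$ for all $q$.
\end{lemma}
\begin{proof}
For $j=1$ we have a Jacobi field. Then $\MN\MK=0$ and $|\xi(\frac12)|\le C$, so Lemma \ref{LemLinear} applies.

Let $j\ge2$ and $Z=\partial^j\MF$, a holomorphic function of $\tau$ with values in $\EC^N$. On a Stein manifold, exact sequences of holomorphic vector bundles split, by Cartan's Theorem B. So there is a holomorphic family of projections $\Pi(w):\EC^N\to T_wW_0$. Put $\MK=\Pi(\MF)Z$. We have the identities
\[
(1-\Pi(\MF))\,\partial\MF=0\ \text{ on }D,\qquad\MN\,\partial\MF=0\ \text{ on }\partial D,\qquad\pi_\MV(\MF(\tfrac12,x))=x .
\]
Regard the coefficients as smooth functions on a neighborhood of $W_0$ in $\EC^N$, by means of a fixed retraction. Differentiate the first two identities $j-1$ times in $x$, and the third $j$ times. This expresses $Z-\MK$, $\MN Z$ and $d\pi_\MV(Z(\frac12))$ as sums of terms
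\[
T\big(\partial^{j_1}\MF,\dots,\partial^{j_a}\MF\big),\qquad a\ge2,\quad j_1+\dots+j_a=j .
\]
Here $T$ is multilinear, and by Lemma \ref{LemLeaf} its coefficients are bounded in every $C^q$ on every chart.

By \eqref{product} and induction, such a term has norm at most
\[
Ce^{(a-1)\theta L}\prod_{c=1}^ae^{(j_c-1)\theta L}=Ce^{(j-1)\theta L}.
\]
The same bound follows for $\|Z-\MK\|_q$, $\|\MN\MK\|_{q,\partial}$ and $|\xi(\frac12)|$. Lemma \ref{LemLinear} then gives it for $\MK$, and hence for $Z$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropHigh}]
The case $j=1$ of Lemma \ref{LemInduct} gives \eqref{Lip}.

Call a map on $U_0\times\MV$ \emph{controlled} if, for each $j\ge1$, its derivatives of order $j$ are at most $C_je^{(j-1)\theta L}$. By the chain rule, compositions of controlled maps are controlled. So is the inverse of a controlled diffeomorphism whose differential has a uniformly bounded inverse.

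By Lemmas \ref{LemLeaf} and \ref{LemInduct}, $\MF$ and $\Psi(\tau,x)=(\tau,f(\tau,x))$ are controlled. By \eqref{sympl}, Proposition \ref{PropLower} and \eqref{upper}, the Jacobian determinant of $\Psi$ is bounded below. Hence $\Psi^{-1}$ is controlled.

For fixed $x$, the bounded function $w=\Phi\circ\Psi$ solves $w_\ttb=-|f'|^2$ with boundary value $F\circ f$. Its pure $\tau$-derivatives are therefore bounded, by Lemma \ref{LemLeaf} and Schauder theory. Also $\partial_xw=2\re(p_\alpha\partial_xf^\alpha)$. So $w$ is controlled, and so is $\Phi=w\circ\Psi^{-1}$.

The same argument works on each $U_l$ with constants depending on $L$. This proves \eqref{High}.
\end{proof}

\subsection{Proofs of the Main Results}\label{sec:proofs}
\begin{proof}[Proof of Theorem \ref{ThmSurf}]
Fix $z_0\in\MV$. Subtracting $F(\tau,z_0)$ from $F$ changes $\Phi$ by a harmonic function of $\tau$. So we may assume that $F$ is admissible.

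Suppose first that $\MR=D$. Consider the set of $\sigma\in[0,1]$ for which $\sigma F$ is the boundary value of a regular solution. It contains $0$, and it is open by Theorem \ref{ThmDon}. It is closed by Proposition \ref{PropLower} and by Proposition \ref{PropHigh} with $L=1$. So $\Phi$ is regular, and Proposition \ref{PropLower} gives the convexity.

For general $\MR$, write its interior as the quotient of the open disc by a finitely generated Fuchsian group of the second kind. The limit set $\Sigma\subset\partial D$ is closed and has measure zero. The covering map extends smoothly to a map $D\setminus\Sigma\to\MR$, and we use it to lift $F$.

Choose $\chi_a\in C_c^\infty(\partial D\setminus\Sigma)$ with $0\le\chi_a\le1$, equal to $1$ on any given compact subset of $\partial D\setminus\Sigma$ for large $a$. Let $\Phi^a$ be the regular solution with boundary value $\chi_aF$. By \eqref{compare2},
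\[
|\Phi^a-\Phi^{a'}|(\tau,z)\le\delta\avg{|\chi_a-\chi_{a'}|}_\tau .
\]
So $\Phi^a$ converges uniformly on compact subsets of $(D\setminus\Sigma)\times\MV$. The limit does not depend on the choice of the $\chi_a$, and hence is invariant under the group. It has boundary value $F$. It solves \eqref{HCMA}, because the Monge-Amp\`ere operator is continuous under locally uniform limits \cite{BT}. By uniqueness it is the lift of $\Phi$.

By \eqref{upper}, the slices of $\Phi^a$ are bounded in $C^2$ independently of $a$. So the slices of $\Phi$ are $C^{1,1}$. The inequalities \eqref{sector} are linear in the Hessian, and they pass to the weak limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmGeo}]
The lower bound is Theorem \ref{ThmSurf} for an annulus. For the regularity, normalize $\varphi_j(z_0)=0$. Fix a smooth function $\chi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Let $\Phi^L$ be the regular solution with boundary value
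\begin{equation}\label{cutoff}
F^L(j+is,z)=\chi(|s|-L)\,\varphi_j(z),\qquad j=0,1 .
\end{equation}
By the preceding proof, $\Phi^L\to\Phi$. The functions $F^L$ satisfy the hypothesis of Proposition \ref{PropHigh} with $M_q$ independent of $L$. Also $F^{L+1}=F^L$ for $|s|\le L$. So on $U_0\times\MV$, \eqref{compare2} and \eqref{High} give
\[
\|\Phi^{L+1}-\Phi^L\|_{C^0}\le Ce^{-\pi L},\qquad\|\Phi^{L+1}-\Phi^L\|_{C^j}\le C_je^{j\theta L}.
\]
By interpolation, for $r<j$,
\[
\|\Phi^{L+1}-\Phi^L\|_{C^r}\le C\exp\Big(-\big(\pi(1-r/j)-r\theta\big)L\Big).
\]
If $r<\pi/\theta$ and $j$ is large, this is summable in $L$. Hence $\Phi\in C^r$ for all $r<\pi/\arcsin k$.

Finally, let $K$ be the maximum of $g_{\varphi_0}$ and $g_{\varphi_1}$ on unit vectors. For $\tilde k$ slightly less than $k$, the end points are $(\tilde k,\tilde\mu)$-convex with $\tilde k\tilde\mu=k\mu-(k-\tilde k)K$, and \eqref{small} still holds. So $\Phi\in C^r$ for all $r<\pi/\arcsin\tilde k$, which includes some $r>\pi/\arcsin k$.
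\end{proof}

\begin{proof}[Proof of Corollary \ref{CorSmall}]
We may take $\delta=2\epsilon$, so that $\Theta\le3(\kappa+\kappa_1)\epsilon$. Let $A$ be large. The end points are $(1,1-2\epsilon)$-convex, which gives the lower bound. They are also $(A\epsilon,\frac12)$-convex, and \eqref{small} holds for these parameters. Since $\pi/\arcsin k\ge2/k$, the regularity follows.
\end{proof}

\begin{remark}
The convexity condition of \cite{HuAffine} allows a shift by a constant tensor, and the same is possible here. Let $S$ be a holomorphic symmetric $2$-tensor with $|S(\xi,\xi)|\le k(1-\mu)|\xi|^2$. Replace $B_\varphi(\xi)$ by $B_\varphi(\xi)-S(\xi,\xi)$ in Definition \ref{DefConvex}. Then Theorems \ref{ThmSurf} and \ref{ThmGeo} remain true for data with oscillation at most $\delta/2$. Indeed, $0$ is still convex, and $h-S(\xi,\xi)$ still satisfies \eqref{eqh}. In Lemma \ref{LemGrad} one now has $\varphi''\ge-4$, so $|\partial\varphi|^2\le2\osc\varphi\le\delta$. Nothing else changes.
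\end{remark}

\appendix
\section{Examples on a 1-Dimensional Flat Torus}\label{sec:app}
In this appendix we prove Theorem \ref{ThmSharp}. The idea of testing a geodesic at a fixed point of $z\mapsto-z$ is due to Lempert and Vivas \cite{LV}. The threshold $k=1$ corresponds to the inequality of Darvas and Lempert \cite{DL} at such a point, and Hu \cite{Hu18} found obstructions of high order there.

For small $\epsilon>0$, choose a radial cut-off function $0\le\chi_\epsilon\le1$, supported in $\{|z|<\epsilon\}$ and equal to $1$ near $0$, with
\[
|z||\nabla\chi_\epsilon|+|z|^2|\nabla^2\chi_\epsilon|\le\epsilon .
\]
A slowly varying function of $\log|z|$ will do. For $a>0$ put
\begin{equation}\label{example}
\varphi_j=(2j-1)\,a\,\chi_\epsilon\re(iz^2),\qquad j=0,1 .
\end{equation}
Then $\varphi_j$, $\partial_z\varphi_j$ and $\partial_z\partial_{\bar z}\varphi_j$ are $O(\epsilon)$, while $|\partial_z^2\varphi_j|\le a+O(\epsilon)$. So for any $k>a$ and small $\epsilon$, both functions are $(k,\frac12(1-a/k))$-convex. By uniqueness, solutions with even boundary values are even in $z$.

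\subsection{Degeneration for $k>1$}
\begin{proof}[Proof of Theorem \ref{ThmSharp}(a)]
Take \eqref{example} with $1<a<k$. We use the Legendre transform in $t$, as in \cite{DR,XY}. Near $z=0$ put
\[
\Psi(t,z)=|z|^2+\Phi(t,z),\qquad v_\sigma(z)=\min_{0\le t\le1}\big(\Psi(t,z)-\sigma t\big).
\]
By Kiselman's minimum principle and the comparison principle, $\min_t(\Phi-\sigma t)$ is the largest $\omega_0$-subharmonic function below $\min(\varphi_0,\varphi_1-\sigma)$; see \cite{DR}. So $v_\sigma$ is continuous, even and subharmonic. It is harmonic where it lies strictly below the obstacle $|z|^2+\min(\varphi_0,\varphi_1-\sigma)$.

We claim that $v_0(0)<0$. As a function of $w=iz^2$, $v_0$ is subharmonic, and on a small disc
\[
v_0\le|w|-a|\re w| .
\]
The function $H(w)=\im(w\log(-iw))$ is harmonic on the upper half plane and equals $-\frac\pi2|w|$ on the real axis. Choose $c>0$ with $c\pi/2<a-1$. For large $C$ we have $|w|-a|\re w|\le cH+C\im w$ on the boundary of the upper half disc. So $v_0\le cH+C\im w$ inside it, and the reflected bound holds in the lower half disc. The mean of $v_0$ over $\{|w|=\rho\}$ is therefore at most $\frac{2c}\pi\rho\log\rho+O(\rho)$. This is negative for small $\rho$, which proves the claim.

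The obstacle for $\sigma=0$ vanishes at the origin, and $|v_\sigma-v_0|\le|\sigma|$. So the $v_\sigma$ are harmonic on a fixed disc about $0$ for all small $\sigma$. For $\sigma>0$, the quotients $(v_0-v_\sigma)/\sigma$ are even and harmonic, with values in $[0,1]$. As $\sigma\downarrow0$ they converge to the largest point $t(z)$ at which $\Psi(\ast,z)$ attains its minimum. Thus $t(z)$ is even and harmonic, and $t(z)=t_0+O(|z|^2)$.

By the claim, $t(z)\in(0,1)$ near $z=0$, so $\Psi_t(t(z),z)=0$. Since $\Phi$ is $C^{1,1}$ \cite{CTW},
\[
0\le\Psi(t_0,z)-v_0(z)\le C|t_0-t(z)|^2\le C|z|^4 .
\]
The function $\Psi(t_0,\ast)-v_0$ is subharmonic, and $i\ddbar$ of it is $\omega_0+i\ddbar\Phi(t_0,\ast)$. By Jensen's formula, this form has mass $O(\rho^4)$ on $\{|z|<\rho\}$.
\end{proof}

\subsection{Failure of Higher Regularity}
\begin{proof}[Proof of Theorem \ref{ThmSharp}(b)]
Let $q$ be the integer part of $\pi/\arcsin k$. After decreasing $r$, we can choose $\lambda<\theta_1<\arcsin k$ with
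\[
q<\frac\pi{\theta_1}<\frac\pi\lambda<r<q+1 .
\]
Take \eqref{example} with $a=\sin\lambda$, and let $\chi_\epsilon=1$ on $\{|z|\le2\rho\}$. Choose a smooth even function $\psi\ge0$ on the torus that vanishes on $\{|z|\le\rho/2\}$ and equals a positive constant $\psi_0$ outside $\{|z|<\rho\}$. Put $\tilde\varphi_j=\varphi_j-\psi$. If $\epsilon$ and $|\psi|_{C^2}$ are small, all four functions are $(\sin\theta_1,\mu)$-convex, with $\mu$ independent of $\epsilon$. In particular they are $(k,\mu)$-convex.

Let $\Phi$ and $\tilde\Phi$ be the geodesics of the two pairs. We will show that for small $x$,
\begin{equation}\label{twosided}
c|x|^{\pi/\lambda}\le(\Phi-\tilde\Phi)(\tfrac12,x)\le C|x|^{\pi/\theta_1}.
\end{equation}
This suffices. Suppose that both geodesics were $C^r$. By the upper bound, the Taylor polynomial of degree $q$ of the difference would vanish at $x=0$. The difference would then be $O(|x|^r)$, contradicting the lower bound. So one of the two pairs is the required example.

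Let $\Phi^L$ and $\tilde\Phi^L$ be the approximations defined by \eqref{cutoff}. Let $f$ and $\tilde f$ be their leaves through $(\frac12,x)$, lifted to $\EC$. By \eqref{compare},
\begin{equation}\label{sandwich}
\big\langle\chi(|s|-L)\,\psi(f)\big\rangle_{1/2}\le(\Phi^L-\tilde\Phi^L)(\tfrac12,x)\le\big\langle\psi(\tilde f)\big\rangle_{1/2}.
\end{equation}
By evenness, the leaves through $x=0$ are constant. So \eqref{Lip} gives
\[
|f|+|\tilde f|\le Ce^{\theta_1|s|}|x| .
\]
Thus $\psi(\tilde f)=0$ unless $e^{\theta_1|s|}\ge c/|x|$. That part of the boundary has harmonic measure at most $C|x|^{\pi/\theta_1}$. Letting $L\to\infty$, we get the upper bound in \eqref{twosided}.

For the lower bound, let $T\le L$ be the largest number such that $|f|\le2\rho$ on $\partial\MS\cap\{|s|\le T\}$. For small $x$ we have $T\ge1$. By Lemmas \ref{LemGrad} and \ref{LemLeaf}, $|p|$ and $|f'|$ are bounded independently of $L$ and $x$. So the holomorphic functions $f$ and $P=\bar f+p$ are uniformly bounded on the rectangle $\{|s|\le T\}$. On its side $t=j$,
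\[
P=\bar f+(2j-1)\,i\sin\lambda\cdot f .
\]
Substituting this relation, we see that the functions
\[
G_+=i\,e^{i\lambda(\tau-1/2)}(f\cos\lambda-P),\qquad G_-=e^{-i\lambda(\tau-1/2)}(f\cos\lambda+P)
\]
are real on both sides $t=0$ and $t=1$.

By reflection, $G_\pm$ extend to holomorphic functions of period $2$ on $\{|s|<T\}$, with $|G_\pm|\le Ce^{\mp\lambda s}$. Letting $s$ tend to $T$ or $-T$, we find that the coefficient of $e^{i\pi\nu\tau}$ in the Fourier series of $G_\pm$ is at most $Ce^{-|\pi\nu\mp\lambda|T}$. Since $0<\lambda<\pi/2$ and $T\ge1$, summing over $\nu\in\mathbb Z$ gives
\[
2|x|\cos\lambda=\big|G_-(\tfrac12)-iG_+(\tfrac12)\big|\le Ce^{-\lambda T}.
\]

Hence $T<L-1$ for large $L$, and $|f|=2\rho$ at some boundary point with $|s|=T$. As $|f'|\le C$, we have $\psi(f)=\psi_0$ on a boundary interval of fixed length around that point. So the left side of \eqref{sandwich} is at least $ce^{-\pi T}\ge c|x|^{\pi/\lambda}$. Letting $L\to\infty$ completes the proof of \eqref{twosided}.
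\end{proof}

\begin{thebibliography}{99}
\bibitem{ADN} S. Agmon, A. Douglis and L. Nirenberg, Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions II, Comm. Pure Appl. Math. 17 (1964).
\bibitem{BK} E. Bedford and M. Kalka, Foliations and complex Monge-Amp\`ere equations, Comm. Pure Appl. Math. 30 (1977).
\bibitem{BT} E. Bedford and B. A. Taylor, The Dirichlet problem for a complex Monge-Amp\`ere equation, Invent. Math. 37 (1976).
\bibitem{Blocki09} Z. B\l ocki, A gradient estimate in the Calabi-Yau theorem, Math. Ann. 344 (2009).
\bibitem{Blocki12} Z. B\l ocki, On geodesics in the space of K\"ahler metrics, in Advances in Geometric Analysis, International Press, 2012.
\bibitem{Chen} X. X. Chen, The space of K\"ahler metrics, J. Differential Geom. 56 (2000).
\bibitem{CFH} X. X. Chen, M. Feldman and J. Hu, Geodesic convexity of small neighborhood in the space of K\"ahler potentials, arXiv:1805.02373.
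\bibitem{CTW} J. Chu, V. Tosatti and B. Weinkove, On the $C^{1,1}$ regularity of geodesics in the space of K\"ahler metrics, Ann. PDE 3 (2017).
\bibitem{CS} R. Coifman and S. Semmes, Interpolation of Banach spaces, Perron processes, and Yang-Mills, Amer. J. Math. 115 (1993).
\bibitem{DL} T. Darvas and L. Lempert, Weak geodesics in the space of K\"ahler metrics, Math. Res. Lett. 19 (2012).
\bibitem{DR} T. Darvas and Y. A. Rubinstein, Kiselman's principle, the Dirichlet problem for the Monge-Amp\`ere equation, and rooftop obstacle problems, J. Math. Soc. Japan 68 (2016).
\bibitem{Do99} S. K. Donaldson, Symmetric spaces, K\"ahler geometry and Hamiltonian dynamics, Amer. Math. Soc. Transl. Ser. 2, 196 (1999).
\bibitem{Do02} S. K. Donaldson, Holomorphic discs and the complex Monge-Amp\`ere equation, J. Symplectic Geom. 1 (2002).
\bibitem{Garnett} J. B. Garnett, Bounded Analytic Functions, Academic Press, 1981.
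\bibitem{Guan} D. Guan, On modified Mabuchi functional and Mabuchi moduli space of K\"ahler metrics on toric bundles, Math. Res. Lett. 6 (1999).
\bibitem{GS} W. Guo and Z. Sheng, Branched covers and fiberwise degeneration along weak K\"ahler geodesics, arXiv:2611.07451.
\bibitem{Hormander} L. H\"ormander, An Introduction to Complex Analysis in Several Variables, 3rd ed., North-Holland, 1990.
\bibitem{Hu18} J. Hu, An obstacle for higher regularity of geodesics in the space of K\"ahler potentials, arXiv:1808.03498.
\bibitem{Hu22} J. Hu, A metric lower bound estimate for geodesics in the space of K\"ahler potentials, arXiv:2208.13651.
\bibitem{HuAffine} J. Hu, The preservation of convexity by geodesics in the space of K\"ahler potentials on complex affine manifolds, arXiv:2211.12678.
\bibitem{Lempert} L. Lempert, La m\'etrique de Kobayashi et la repr\'esentation des domaines sur la boule, Bull. Soc. Math. France 109 (1981).
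\bibitem{LV} L. Lempert and L. Vivas, Geodesics in the space of K\"ahler metrics, Duke Math. J. 162 (2013).
\bibitem{Mabuchi} T. Mabuchi, Some symplectic geometry on compact K\"ahler manifolds I, Osaka J. Math. 24 (1987).
\bibitem{RW} J. Ross and D. Witt Nystr\"om, On the maximal rank problem for the complex homogeneous Monge-Amp\`ere equation, Anal. PDE 12 (2019).
\bibitem{Semmes} S. Semmes, Complex Monge-Amp\`ere and symplectic manifolds, Amer. J. Math. 114 (1992).
\bibitem{XY} X. Xiao and Q. Yao, Spatial degeneracy along weak geodesics in the space of K\"ahler potentials, arXiv:2611.00744.
\bibitem{Yao} Q. Yao, On the local regularity of homogeneous complex Monge-Amp\`ere equations, arXiv:2611.00736.
\end{thebibliography}

\end{document}
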